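\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}\newcommand{\Ex}{\mathbb E}
\newcommand{\cO}{\mathcal O}\newcommand{\cS}{\mathcal S}\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}\newcommand{\cF}{\mathcal F}\newcommand{\cR}{\mathcal R}
\newcommand{\Nm}{\mathbf N}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\lcm}{lcm}\DeclareMathOperator{\Tr}{Tr}
\newtheorem{thm}{Theorem}[section]\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{The exact range and the sharpness of the generalized Birch lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

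\begin{abstract}
For certain elliptic curves $E/\Q$, Shu and Zhai found a set of ``admissible'' primes of density $1/4$, all of whose signed products give twists of analytic rank $0$, and twists of analytic rank $1$ after one further twist. We show that a statement of this kind holds for some twist of $E$ if and only if no curve isogenous to $E$ has full rational $2$-torsion. The main new result is a converse to their theorem: if $E$ has a rational point of order $2$, then every moderately dense set of non-admissible primes has an even product giving a twist of positive rank. For all such curves having admissible primes, this determines the largest possible order of growth of a multiplicative family of rank $0$ twists. In particular the order $X/(\log X)^{3/4}$ of the Shu--Zhai families is best possible.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $E/\Q$ be an elliptic curve of conductor $N$. We identify classes in $\Q^\times/\Q^{\times2}$ with square-free integers $d$, and denote the corresponding twists by $E^{(d)}$. When $E$ has a rational point of order $2$, we fix one and let $\phi:E\to E'$ be the quotient by it, with dual $\phi'$. As in \cite{SZ}, Condition (Tor) means that $E(\Q)[2]$ and $E'(\Q)[2]$ both have order $2$. The following definition agrees with that of \cite{SZ} under (Tor).

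\begin{defn}
A prime $q\nmid 2N$ is \textbf{admissible} for $E$ if $|E(\F_q)|$ is odd, or if $E(\Q)[2]\ne0$ and $|E(\F_q)|\equiv2\bmod4$.
\end{defn}

\noindent Twisting changes the set of admissible primes by a finite set. By Chebotarev's theorem and Lemma \ref{adm}, its density $\delta$ is as follows. If $E(\Q)[2]=0$, then $\delta=2/3$ or $1/3$ according as $\Q(E[2])$ has degree $3$ or $6$. Under (Tor), $\delta=1/2$ or $1/4$ according as $\Q(E[2])=\Q(E'[2])$ or not. Otherwise $E$ is isogenous to a curve with full rational $2$-torsion, no prime is admissible, and $\delta=0$.

Extending work of Birch and of Coates, Li, Tian and Zhai \cite{CLTZ}, Shu and Zhai \cite{SZ} proved
\begin{equation}\label{birch}
\ord_{s=1}L(E^{(M)},s)=\rk E^{(M)}(\Q)=0,\qquad
\ord_{s=1}L(E^{(-pM)},s)=\rk E^{(-pM)}(\Q)=1
\end{equation}
for curves satisfying (Tor) whose optimal parametrization sends the cusp $0$ outside $2E(\Q)$. Here $p>3$ is a prime $\equiv3\bmod4$ satisfying the Heegner hypothesis, that all primes dividing $N$ split in $\Q(\sqrt{-p})$, and $M$ is any product of distinct numbers $q^*=(-1)^{(q-1)/2}q$ with $q\neq p$ admissible. All their curves have $\delta=1/4$. We ask for which curves such a theorem can hold, and whether the set of primes can be enlarged. The first question has a complete answer.

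\begin{thm}\label{main1}
For any elliptic curve $E/\Q$, the following are equivalent.
\begin{enumerate}
\item[(i)] No curve $\Q$-isogenous to $E$ has full rational $2$-torsion.
\item[(ii)] After replacing $E$ by a quadratic twist, there are a prime $p$ and a set $\cS$ of primes of positive density such that \eqref{birch} holds for every product $M$ of an even number of distinct primes of $\cS$.
\item[(iii)] After replacing $E$ by a quadratic twist, there is a set $\cS$ of primes with $\sum_{q\in\cS}1/q=\infty$ such that $E^{(M)}(\Q)$ is finite for every such product $M$.
\end{enumerate}
\end{thm}

This combines two more precise results. For $\delta>0$, call $E$ \emph{minimal} if $\Sel_2(E)=0$, or if (Tor) holds and $\Sel_\phi(E)$ and $\Sel_{\phi'}(E')$ both have order $2$.

\begin{thm}\label{main2}
Every curve with $\delta>0$ has a minimal quadratic twist. Let $E$ be minimal, and let $p\equiv7\bmod8$ be a prime satisfying the Heegner hypothesis. If $E(\Q)[2]=0$, assume that $p$ does not split completely in $\Q(E[2])$. Then \eqref{birch} holds, and both Shafarevich--Tate groups are finite, for every product $M$ of distinct admissible primes $\neq p$ which is a square modulo $8N$.
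\end{thm}

\begin{thm}\label{main3}
Suppose $E(\Q)[2]\ne0$, and let $Y$ be sufficiently large in terms of $E$. Let $\cS$ be any set of non-admissible primes in $(Y,2Y]$ with
\[|\cS|\ge Y\exp\big(-(\log Y)^{1/12}\big).\]
Then there is a product $M>1$ of an even number of distinct primes of $\cS$ such that $M$ is a square modulo $8N$ and $E^{(M)}(\Q)$ is infinite.
\end{thm}

\noindent Primes $p$ as in Theorem \ref{main2} exist by Chebotarev's theorem. Taking the admissible primes in a suitable class modulo $8N$ gives (i)$\Rightarrow$(ii). Clearly (ii)$\Rightarrow$(iii), and Theorem \ref{main3}, applied to dyadic intervals, gives (iii)$\Rightarrow$(i).

Since \cite{SZ} appeared, a preprint of OpenAI \cite{OA} has given a proof of Goldfeld's conjecture and of the following \emph{$2$-converse}: if the $2^\infty$-Selmer corank of an elliptic curve over $\Q$ is $0$ or $1$, then it equals the analytic and Mordell--Weil ranks, and the Shafarevich--Tate group is finite. See also Burungale and Tian \cite{BT} for corank $0$. Given the $2$-converse, Theorem \ref{main2} is a descent computation in the manner of Mazur and Rubin \cite{MR} and Klagsbrun \cite{Kl}. It covers many more curves than \cite{SZ}, at the price of congruence conditions on $M$ and $p$. We use \cite{OA} nowhere else. The finiteness of $E^{(M)}(\Q)$ in Theorem \ref{main2}, the equivalence of (i) and (iii), and Theorems \ref{main3} and \ref{main4} do not depend on it.

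The heart of the paper is Theorem \ref{main3}. The twists it produces have the same root number as $E$. When this is $+1$ they have analytic rank at least $2$, so they lie in the exceptional set of Goldfeld's conjecture, and neither Heegner points nor converse theorems detect them. We construct the points directly. For $E:y^2=x(x^2+ax+b)$, we make each of $x$, $z$ and $x^2+axz+bz^2$ a product of primes of $\cS$ times a square. For full rational $2$-torsion, additive combinatorics was used to construct points on twists by Im and Larsen \cite{IL} and by Koymans and Pagano \cite{KP}. The closest analytic work is that of Green and Sawhney \cite{GS} on primes $p^2+nq^2$; see also Achenjang and Woo \cite{AW}. Our set $\cS$ is arbitrary, and may be badly distributed to many moduli. The square factors serve to overcome this.

We now turn to the size of the families. A \emph{multiplicative family} is a coset $\cF$ of any subgroup of $\Q^\times/\Q^{\times2}$. Put $N(\cF,X)=\#\{d\in\cF:|d|\le X\}$.

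\begin{thm}\label{main4}
Suppose $E(\Q)[2]\neq0$, and let $\cF$ be a multiplicative family such that $E^{(d)}(\Q)$ is finite for all but finitely many $d\in\cF$. Then
\[
N(\cF,X)\ll_{E,\cF}
\begin{cases}X/(\log X)^{1-\delta}&\text{if }\delta>0,\\
X\exp(-(\log X)^{1/25})&\text{if }\delta=0.\end{cases}
\]
Conversely, every $E$ with $\delta>0$ has a multiplicative family of rank $0$ twists with $N(\cF,X)\asymp X/(\log X)^{1-\delta}$.
\end{thm}

\begin{proof}
There are $\asymp X/(\log X)^{1-\delta}$ square-free products of admissible primes up to $X$ \cite{Se}. The integers $M$ of Theorem \ref{main2} form a subgroup of finite index among them, which gives the last assertion.

Write $\cF=DH$ with $H$ a subgroup. By Theorem \ref{main3} for $E^{(D)}$, for $Y\ge Y_0$ each class modulo $H$ contains at most $Y\exp(-(\log Y)^{1/12})$ non-admissible primes of $(Y,2Y]$. Let $d=mq\in\cF$, where $q\in(Y,2Y]$ is the largest non-admissible prime factor of $d$. Then $m$ determines $q$ modulo $H$. The prime factors of $m$ are admissible or at most $2Y$. So for $Y\le\sqrt X$ the number of possible $m$ is $\ll (X/Y)(\log X)^{\delta-1}\log Y$, by the standard upper bound for multiplicative functions \cite[III.3]{Te}. For all $Y$ it is $\ll X/Y$. We sum over dyadic $Y\geq Y_0$, and add the $O(X(\log X)^{\delta-1})$ integers with no non-admissible prime factor above $Y_0$. This proves the first bound. If $\delta=0$, we use the bound $X/Y$ for $Y\ge\exp\sqrt{\log X}$. The remaining $d$ have no prime factor above $\exp\sqrt{\log X}$, and number $\ll X\exp(-\frac12\sqrt{\log X})$ by \cite[III.5]{Te}.
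\end{proof}

We have not been able to prove Theorem \ref{main3}, or the upper bound in Theorem \ref{main4}, when $E(\Q)[2]=0$. In that case an irreducible cubic form replaces $x(x^2+axz+bz^2)$.

\section{The arithmetic of the twists of $E$}

\subsection{Admissible primes}
If $E(\Q)[2]\neq0$, we choose integral models
\[E:y^2=x(x^2+ax+b),\qquad E':y^2=x(x^2-2ax+b'),\qquad b'=a^2-4b,\]
such that every prime factor of $bb'$ divides $2N$. Condition (Tor) says that neither $b$ nor $b'$ is a square. Note that $b$ and $b'$ cannot both be negative.

\begin{lem}\label{adm}
A prime $q\nmid2N$ is admissible if and only if $(\frac bq)=(\frac{b'}q)=-1$.
\end{lem}
\begin{proof}
If $b'$ or $b$ is a square modulo $q$, then $E$ or $E'$ has full $2$-torsion over $\F_q$, so $4$ divides $|E(\F_q)|=|E'(\F_q)|$. Otherwise $(0,0)$ is the only point of order $2$ in $E(\F_q)$, and it is not a double because $b$ is not a square.
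\end{proof}

\subsection{Selmer groups}
Assume (Tor). Write $E^{(d)}$ as $y^2=x(x^2+adx+bd^2)$. Let $W_v(d)\subset\Q_v^\times/\Q_v^{\times2}$ be the image of $E^{(d)}(\Q_v)$ under the descent map $(x,y)\mapsto x$, $(0,0)\mapsto b$. Let $S(d)\subset\Q^\times/\Q^{\times2}$ be the group cut out by these local conditions. Define $W'_v(d)$ and $S'(d)$ likewise from $E'$. Then $S(d)$ and $S'(d)$ are the two isogeny Selmer groups, and they contain $b$ and $b'$ respectively.

We use the following standard facts \cite{Ca,Kl}. The groups $W_v(d)$ and $W_v'(d)$ are orthogonal complements for the Hilbert symbol. The $2^\infty$-Selmer corank of $E^{(d)}$ is at most $\dim S(d)+\dim S'(d)-2$. Cassels' formula reads
\begin{equation}\label{cassels}
\kappa(d):=\dim S(d)-\dim S'(d)=\sum_v(\dim W_v(d)-1).
\end{equation}
Let $q\nmid2N$. If $q\nmid d$, both local groups consist of the unit classes. If $q\mid d$, they are generated by the images of the local $2$-torsion. So they again consist of the unit classes if $q$ is admissible. The other possibilities for $q\mid d$ are:
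\begin{itemize}
\item[(I)] $(\frac bq)=1$ and $(\frac{b'}q)=-1$. Then $W_q(d)=1$.
\item[(I$'$)] $(\frac bq)=-1$ and $(\frac{b'}q)=1$. Then $W'_q(d)=1$.
\item[(II)] $(\frac bq)=(\frac{b'}q)=1$. Then each group is generated by one class of odd valuation.
\end{itemize}

\begin{lem}\label{twist}
Let $E$ satisfy (Tor), not necessarily minimal, and let $p$ and $M$ be as in Theorem \ref{main2}. Then $S(M)=S(1)$ and $S'(M)=S'(1)$. After possibly interchanging $E$ and $E'$,
\[\dim S(-pM)\le\dim S(1),\qquad\kappa(-pM)=\kappa(1)-1.\]
\end{lem}
\begin{proof}
Twisting by $M$ changes no local condition, and twisting by $-pM$ changes only those at $p$ and $\infty$. By quadratic reciprocity, $(\frac up)=\operatorname{sgn}u$ whenever all prime factors of $u$ divide $2N$. We may assume that either $b'<0<b$, or $a,b,b'>0$.

In the first case $W_\infty(d)=1$ for all $d$, and $p$ has type I. So $S(-pM)\subset S(1)$. In the second case $W_\infty(1)$ has order $2$, $W_\infty(-pM)=1$, and $p$ has type II. The homomorphism $s\mapsto s(-p)^{\ord_ps}$ maps $S(-pM)$ to $S(1)$, and is injective because $-p\notin S(-pM)$. In both cases \eqref{cassels} gives the value of $\kappa(-pM)$.
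\end{proof}

\begin{prop}\label{minimal}
Every curve satisfying (Tor) has a minimal twist.
\end{prop}
\begin{proof}
We first make a preliminary twist. If $bb'$ is not a square, Lemma \ref{twist} lets us assume that $\kappa(1)$ is even.

If $bb'$ is a square, we can arrange $\kappa(1)=0$, as follows. For each $\ell\mid2N$, choose the class of $d$ in $\Q_\ell^\times/\Q_\ell^{\times2}$ so that $W_\ell(d)$ and $W_\ell'(d)$ are both non-trivial. This is automatic if $b\notin\Q_\ell^{\times2}$. Otherwise the two groups contain $de$ and $de'$, where $e,e'\in\Q_\ell$ are roots of the quadratic factors in the models of $E,E'$, so it suffices to avoid two classes. Types I and I$'$ do not occur. Hence $\dim W_\ell(d)=1$ for every odd prime $\ell$, and $\dim W_2(d)\in\{1,2\}$. As $b,b'>0$, we can choose the sign of $d$ so that $\dim W_\infty(d)=2-\dim W_2(d)$. Then $\kappa(d)=0$.

Now put $S=S(1)$ and $S'=S'(1)$, and let $V\supset S,S'$ be generated by $-1$ and the primes dividing $2N$. Every character of $V$ is $(\frac\cdot q)$ for infinitely many $q$. Choose sets of primes $P$ and $P'$ whose characters give bases of the duals of $S/\langle b\rangle$ and $S'/\langle b'\rangle$, in the following way. If $bb'$ is not a square, take $P$ of type I and $P'$ of type I$'$. This is possible because characters of type I span the dual of $V/\langle b\rangle$, and similarly for I$'$. If $bb'$ is a square, take $P=P'$ of type II. This is possible because two subspaces of $V/\langle b\rangle$ of equal dimension have a common complement.

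Let $n$ be the product of the primes in $P\cup P'$. The preliminary twist ensures $(\frac bn)=(\frac{b'}n)$. After multiplying $n$ by an admissible prime if necessary, both symbols are $-1$. Any new prime $q\equiv n^{-1}\bmod8N$ is then admissible. Put $D=nq$.

The local conditions for $D$ and $1$ differ only at $P\cup P'$. For $s\in S(D)$, Hilbert reciprocity gives $\prod_{\ell\in P'}(\frac u\ell)^{\ord_\ell s}=1$ for all $u\in S'$. So $s$ is a unit at $P'$. Therefore $s$ lies in $S$ and is a square at every prime of $P$, whence $s\in\langle b\rangle$. Symmetrically $S'(D)=\langle b'\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Under (Tor), Proposition \ref{minimal} gives a minimal twist. For $E$ minimal, Lemma \ref{twist} shows that $E^{(M)}$ has $2^\infty$-Selmer corank $0$ and $E^{(-pM)}$ has corank at most $1$.

If $E(\Q)[2]=0$, a twist with $\Sel_2=0$ exists by \cite[Theorem 1.5]{MR}. At an admissible prime, $H^1(\Q_q,E[2])=0$. By \cite[Lemma 2.10]{MR}, twisting by $M$ therefore changes no local condition, and twisting by $-pM$ changes only those at $p$ and $\infty$. So for $E$ minimal, $\Sel_2(E^{(M)})=0$, and $\Sel_2(E^{(-pM)})$ injects into the sum of the local conditions at $p$ and $\infty$. Since $(\frac{\Delta_E}p)=\operatorname{sgn}\Delta_E$, these have dimensions $1,0$ if $\Delta_E<0$, and $0,1$ if $\Delta_E>0$. We obtain the same bounds on the coranks.

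The root numbers of $E^{(M)}$ and $E^{(-pM)}$ are opposite, so the $2$-converse completes the proof.
\end{proof}

\section{A bilinear estimate}
Throughout this section, $K$ is a quadratic field or $\Q\times\Q$, with maximal order $\cO=\Z+\Z\omega$, conjugation $\gamma\mapsto\bar\gamma$ and norm $\Nm$. Let $\cO(T)$ be the set of elements whose two conjugates have absolute value at most $T$. Put $[u+v\omega]=v$, and call $\gcd(u,v)$ the \emph{content} of $u+v\omega$. The linear form $\alpha\mapsto[\lambda\alpha]$ kills $\bar\lambda$, and its image is generated by the content of $\lambda$. We write $\Ex$ for an average, $\|\cdot\|$ for the distance to $\Z$, $e(x)=e^{2\pi ix}$ and $\widehat F(\phi)=\sum_yF(y)e(\phi y)$.

\begin{prop}\label{bilinear}
Fix $\nu_1,\nu_2\in\cO$ of non-zero norm with $[\nu_1\bar\nu_2]\ne0$. There is a constant $C$ with the following property. Let $X=AB\Xi^2$, where
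\[Y\ge C,\quad Y^{-1/C}\le\eta\le1/\log X,\quad Y\le\Xi\le Y/\eta,\quad Y^6\le B\le Y^6/\eta,\quad A\ge Y^{1000}.\]
Let $\mathbf a,\mathbf b,\mathbf c$ on $\cO$ and $f,g$ on $\Z$ be complex functions bounded by $1$. Suppose that $f,g$ vanish outside $[-X,X]$, and that $\mathbf b(\beta)=0$ if $\Nm\beta$ has a prime factor $\le Y$. If
\[\big|\Ex_{\alpha\in\cO(A),\,\beta\in\cO(B),\,\xi\in\cO(\Xi)}\,\mathbf a(\alpha)\mathbf b(\beta)\mathbf c(\xi)f([\nu_1\alpha\beta\xi^2])g([\nu_2\alpha\beta\xi^2])\big|\ge\eta,\]
then $\sup|\widehat f|\ge\eta^CX$ and $\sup|\widehat g|\ge\eta^CX$.
\end{prop}

Without $\xi$, such sums are bounded by higher Gowers norms in \cite{GS}. What matters for us is that no power of $\Xi$ is lost. The use of dual functions below, and the idea of concatenation behind Lemma \ref{concat}, follow Peluse and Prendiville \cite{PP}.

In this section $U\lesssim V$ means $|U|\le\eta^{-O(1)}V$, with an exponent independent of $C$, and $U\approx V$ means $U\lesssim V\lesssim U$. As $C$ is large, these factors are smaller than any fixed power of $Y$ that occurs. They absorb powers of $\log X$, so we may use mean square bounds for divisor functions without loss.

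\subsection{Local Fourier coefficients}
Let $Z\ge Y$, and let $F$ be bounded by $1$ and vanish outside $[-Z,Z]$. For $1\le d\le Z^{1/10}$ put
\[\widehat F_{d,r}(\phi)=\sum_{y\equiv r\,(d)}F(y)e(\phi y),\qquad U_d(F)=\frac1Z\sum_{r\bmod d}\sup|\widehat F_{d,r}|.\]
Let $\sigma_F$ be the measure $Z^{-1}|\widehat F(\phi)|^2d\phi$ on $\R/\Z$. Its mass is at most $3$. Parseval's identity gives
\begin{equation}\label{parseval}
\sum_{j\bmod d}|\widehat F(\phi+j/d)|^2=d\sum_{r\bmod d}|\widehat F_{d,r}(\phi)|^2.
\end{equation}

\begin{lem}\label{spectral}
If $\sum_r|\widehat F_{d,r}(\phi_0)|\gtrsim Z$, then $\sigma_F\{\phi:\|d(\phi-\phi_0)\|\le d/Z\}\gtrsim1$.
\end{lem}
\begin{proof}
The hypothesis persists on an interval of length $\approx1/Z$ about $\phi_0$. Apply Cauchy--Schwarz and \eqref{parseval} there, and integrate.
\end{proof}

\begin{lem}\label{concat}
Let $d\le Z^{1/10}$ be a random positive integer, and $d'$ an independent copy. Suppose that $\Pr(\gcd(d,d')>T)\lesssim T^{-1/16}$ for $T\geq1$. If $\Ex\, U_d(F)\gtrsim1$, then $U_1(F)\gtrsim1$.
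\end{lem}
\begin{proof}
By hypothesis, we may add the condition $\gcd(d,d')\lesssim1$ to any event of probability $\gtrsim1$. Put $\epsilon=\frac12\Ex\, U_d(F)$. For $v=(d,r)$ let $\phi_v$ maximize $|\widehat F_{d,r}|$, and call $v$ heavy if the maximum is at least $\epsilon Z/d$. Define $G_d(y)=c_ve(\phi_vy)$ for $y\equiv r\bmod d$ and $|y|\le Z$. Here $c_v=0$ unless $v$ is heavy, and the other $c_v$ have modulus $1$ and are chosen so that $\Ex\sum_yF(y)G_d(y)\ge\epsilon Z$.

Cauchy--Schwarz gives $\Ex|\sum_yG_d\overline{G_{d'}}|\gtrsim Z$. Sum the geometric series on each class modulo $\lcm(d,d')$. With $r,r'$ uniform and independent, we find that with probability $\gtrsim1$
\begin{equation}\label{edge}
v,v'\text{ are heavy and }\|dd'(\phi_v-\phi_{v'})\|\lesssim dd'/Z.
\end{equation}
Apply Cauchy--Schwarz twice more. With probability $\gtrsim1$, both $v=(d,r)$ and $\tilde v=(d,\tilde r)$ satisfy \eqref{edge} with both $v'$ and $v''$, and $\gcd(d',d'')\lesssim1$. Then $d(\phi_v-\phi_{\tilde v})$ is within $\lesssim d/Z$ of a fraction with denominator $d'$ and of one with denominator $d''$. These fractions must coincide, so their reduced denominator is $\lesssim1$.

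Fix $\tilde r$, cut the resulting $\lesssim1$ arcs into short pieces, and use the pigeonhole principle. For a set of $d$ of probability $\gtrsim1$, we obtain $\phi_d$ such that $\|d(\phi_v-\phi_d)\|\le\epsilon d/(40Z)$ for $\gtrsim d$ heavy $v=(d,r)$. For these $r$ we have $|\widehat F_{d,r}(\phi_d)|\ge\epsilon Z/(2d)$. By Lemma \ref{spectral}, the set $\Omega_d=\{\phi:\|d(\phi-\phi_d)\|\le d/Z\}$ has $\sigma_F(\Omega_d)\gtrsim1$.

By Cauchy--Schwarz, $\sigma_F(\Omega_d\cap\Omega_{d'})\gtrsim1$ for some $d,d'$ with $\gcd(d,d')\lesssim1$. This intersection has Lebesgue measure $\ll\gcd(d,d')/Z$. Hence $\sup|\widehat F|\gtrsim Z$.
\end{proof}

\subsection{A functional equation for frequencies}
We use the following consequence of \cite[Lemma 4.5]{GT}. Let $P$ be a real polynomial of degree at most $j$, where $1\le j\le5$, and let $\vartheta$ be its coefficient of degree $j$. Let $V\ge Y$ and $\epsilon\le1/Y$. Then
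\begin{equation}\label{vino}
\|P(x)\|\le\epsilon\text{ for }\gtrsim V\text{ integers }|x|\le V\ \Longrightarrow\ \|q\vartheta\|\lesssim\epsilon V^{-j}\text{ for some }1\le q\lesssim1.
\end{equation}

For $\beta,\beta'\in\cO(B)$ put $(\lambda_1,\dots,\lambda_4)=(\nu_1\beta,\nu_2\beta,\nu_1\beta',\nu_2\beta')$ and $d_{ij}=[\lambda_i\bar\lambda_j]=-d_{ji}$. With $\nu=\nu_1\bar\nu_2$, $s=[\nu\beta\bar\beta']$ and $t=[\beta\bar\beta']$, we have
\begin{gather*}
d_{12}=[\nu]\Nm\beta,\qquad d_{34}=[\nu]\Nm\beta',\qquad d_{13}=t\Nm\nu_1,\qquad d_{24}=t\Nm\nu_2,\\
d_{14}=s,\qquad d_{23}=t\Tr\nu-s,\qquad d_{12}d_{34}=P(s,t):=s^2-st\Tr\nu+t^2\Nm\nu.
\end{gather*}

\begin{lem}\label{rigid}
Let $1\le n\lesssim Y^4$ and $Z\ge Y^{500}$. Let $\phi_1(s)$, $\phi_2(t)$ and $\phi_3=\phi_3(\beta\bmod n,\beta')$ take values in $\R/\Z$. Suppose that
\begin{equation}\label{rel}
\|d_{12}\phi_1(s)+d_{23}\phi_3\|\lesssim B^2/Z,\qquad\|d_{12}\phi_2(t)-d_{13}\phi_3\|\lesssim B^2/Z
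\end{equation}
for $\gtrsim B^4$ pairs $(\beta,\beta')$ of non-zero norms. Then for $\gtrsim B^2$ of the integers $t$ that occur, there is $1\le q\lesssim1$ with $\|qn^3\phi_2(t)\|\lesssim n^3/Z$.
\end{lem}
\begin{proof}
The pair $(s,t)$ determines $\beta\bar\beta'$. By the mean square bound for the number of factorizations in $\cO(B)$, we may keep $\gtrsim B^4$ pairs with distinct $(s,t)$. Regard these as the edges of a bipartite graph with $O(B^2)$ vertices on each side. Eliminating $\phi_3$ and multiplying by $d_{34}$, we get on each edge
\[\big\|P(s,t)\big(t\,\Nm\nu_1\,\phi_1(s)+(t\Tr\nu-s)\phi_2(t)\big)\big\|\lesssim B^6/Z.\]
If $s$ is a common neighbour of $t$ and $t_0$, eliminating $\phi_1(s)$ gives
\[\big\|P(s,t)P(s,t_0)\big(t_0(t\Tr\nu-s)\phi_2(t)-t(t_0\Tr\nu-s)\phi_2(t_0)\big)\big\|\lesssim B^{12}/Z.\]
The expression inside is a quintic in $s$. So if $t$ and $t_0$ have $\gtrsim B^2$ common neighbours, \eqref{vino} gives $q\lesssim1$ with
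\begin{equation}\label{linear}
\|q(t_0\phi_2(t)-t\phi_2(t_0))\|\lesssim B^2/Z.
\end{equation}

The graph has $\gtrsim B^6$ paths $(t,s,t_0)$. Discard those whose ends have too few common neighbours, and fix $q$ by the pigeonhole principle. We obtain $\gtrsim B^2$ values $t_0$, for each of which $\gtrsim B^4$ pairs $(\beta,\beta')$ satisfy both \eqref{rel} and \eqref{linear}. Fix such a $t_0$. Eliminating $\phi_2(t)$ gives
\begin{equation}\label{cubic}
\big\|qt\big([\nu]\Nm\beta\,\phi_2(t_0)-t_0\Nm\nu_1\,\phi_3\big)\big\|\lesssim B^4/Z.
\end{equation}

For $\gtrsim B^2$ values of $\beta'$, this holds for $\gtrsim B^2$ values of $\beta$, and hence for $\gtrsim B/n$ points of some line $\beta=\beta_0+nj$, $j\in\Z$, $|j|\ll B/n$. On this line $\phi_3$ is constant. The expression in \eqref{cubic} is then a cubic in $j$ with leading coefficient $q[\nu][\bar\beta']n^3\phi_2(t_0)$. By \eqref{vino},
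\[\|q'[\bar\beta']n^3\phi_2(t_0)\|\lesssim n^3B/Z\]
for some $1\le q'\lesssim1$. One value of $q'$ serves for $\gtrsim B$ values of $[\bar\beta']$. The linear case of \eqref{vino} finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{bilinear}}
By symmetry it suffices to treat $g$. Discarded terms are counted as zero in all averages.

\emph{Step 1: Cauchy--Schwarz.} Discard those $\beta$ and $\xi$ with small norm or large content. We may then assume that $|\Nm\beta|\approx B^2$ and $|\Nm\xi|\approx\Xi^2$, and that $\beta$ and $\xi$, and so also $\xi^2$, have content $\lesssim1$. Put $n=(\Nm\xi)^2$ and $(f_1,\dots,f_4)=(f,g,\bar f,\bar g)$. Cauchy--Schwarz in $(\alpha,\xi)$ gives
\[\Ex_{\xi,\beta,\beta'}A^{-2}\Big|\sum_{\alpha\in\cO}\prod_{i=1}^4f_i([\lambda_i\xi^2\alpha])\Big|\gtrsim1.\]
Write the elements of $\xi^2\cO$ as $\alpha_0+n\alpha$, where $\alpha_0$ runs over representatives of size $O(n)$ of the $n$ classes of $\xi^2\cO/n\cO$. Then $[\lambda_i(\alpha_0+n\alpha)]=r_i+nL_i(\alpha)$ with $0\le r_i<n$. Here $L_i$ is an affine form with $L_i(\alpha+\bar\lambda_j)=L_i(\alpha)+d_{ij}$.

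Put $G_i(y)=f_i(r_i+ny)$. Choose $Z\approx X/\Xi^4$ so large that the $G_i$, and the function $D$ of Step 2, vanish outside $[-Z,Z]$. Then
\[\Ex_{\xi,\alpha_0,\beta,\beta'}\frac{B^2}{Z^2}\Big|\sum_\alpha\prod_{i=1}^4G_i(L_i\alpha)\Big|\gtrsim1.\]
Each term is $\lesssim1$, since $|d_{12}|\approx B^2$. So we may discard further terms, and assume that $|d_{ij}|\approx B^2$ for all $i\neq j$. We may also assume $\gcd(\Nm\beta,n)=1$, which fails with probability $O(1/Y)$.

The function $G_4\circ L_4$ is constant on cosets of $\Z\bar\lambda_4$, and is supported on $\lesssim Z$ of them. Put $\Delta_mG(y)=G(y+m)\overline{G(y)}$. Cauchy--Schwarz over these cosets gives
\[\Ex_{\xi,\alpha_0,\beta,\beta',h}|T(F_1,F_2,F_3)|\gtrsim1,\qquad T(F_1,F_2,F_3):=\frac{B^2}{Z^2}\sum_\alpha\prod_{i=1}^3F_i(L_i\alpha),\]
where $F_i=\Delta_{hd_{i4}}G_i$, and $h$ runs over a symmetric interval of length $\approx Z/B^2$.

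\emph{Step 2: replacing $F_3$ by a linear phase.} Put $d=|d_{13}d_{23}|$. We claim that
\begin{equation}\label{local}
T(F_1,F_2,F)\lesssim U_d(F)
\end{equation}
for every $F$ supported in $[-Z,Z]$. On a coset of $\Z d_{32}\bar\lambda_1+\Z d_{31}\bar\lambda_2$, the sum has the form
\[\sum_{m,m'}F_1(c_1+d_{31}d_{12}m')F_2(c_2+d_{32}d_{21}m)F(c_3\pm d(m+m')).\]
By Fourier inversion and Parseval's identity, this is $\lesssim ZB^{-4}\sup|\widehat F_{d,c_3}|$. Each class $c_3\bmod d$ arises from $\lesssim B^2$ cosets. This proves \eqref{local}.

Fix $\xi,\alpha_0,\beta',h$ with $\Ex_\beta|T|\gtrsim1$, and note that $F_3$ does not depend on $\beta$. Choose $|\epsilon_\beta|=1$ with $\epsilon_\beta T(F_1,F_2,F_3)\geq0$, and define $D$ by the identity
\[\Ex_\beta\,\epsilon_\beta T(F_1,F_2,F)=Z^{-1}\sum_yF(y)D(y)\qquad\text{for all }F.\]
Then $D\lesssim1$, because $|d_{13}|\approx B^2$. Taking $F=F_3$ shows that $\sum|D|^2\gtrsim Z$. Taking $F=\bar D$ and using \eqref{local} gives $\Ex_\beta U_d(\bar D)\gtrsim1$.

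As $\beta$ varies, $d_{13}$ and $d_{23}$ are non-zero integers of size $O(B^2)$, each taking any given value $\lesssim1$ times. Hence $\Pr(\gcd(d,d')>T_0)\lesssim T_0^{-1/4}$. Lemma \ref{concat} gives $\phi_3=\phi_3(\xi,\alpha_0,\beta',h)$ with $|\widehat D(\phi_3)|\gtrsim Z$. Therefore
\[\Ex_{\xi,\alpha_0,\beta,\beta',h}|T(F_1,F_2,e(\phi_3\,\cdot))|\gtrsim1.\]

\emph{Step 3: the frequencies of $F_1$ and $F_2$.} On a coset of $\Z\bar\lambda_1+\Z\bar\lambda_2$, the last sum factors, up to a phase, as
\[\sum_mF_1(c_1+d_{12}m)e(\phi_3d_{32}m)\cdot\sum_{m'}F_2(c_2+d_{21}m')e(\phi_3d_{31}m').\]
Each factor is $\lesssim Z/B^2$, and each class $c_i\bmod d_{12}$ arises from $\lesssim1$ cosets. So whenever $|T|\gtrsim1$, Lemma \ref{spectral} applies to both $F_1$ and $F_2$. It shows that the two inequalities \eqref{rel} define sets of $\phi_1$ and $\phi_2$ of measure $\gtrsim1$, for $\sigma_{F_1}$ and $\sigma_{F_2}$ respectively.

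Since $\beta$ is invertible modulo $n$, we may use $\gamma_0=\alpha_0\beta\in\xi^2\cO/n\cO$ as a variable in place of $\alpha_0$. Fix $\xi,\gamma_0,h$. Then $G_1$ and $G_2$ are fixed, $F_1$ depends only on $s$, $F_2$ depends only on $t$, and $\phi_3$ depends only on $\beta\bmod n$ and $\beta'$.

Choose all $\phi_1(s)$ and $\phi_2(t)$ independently at random, with laws $\frac13\sigma_{F_1}$ and $\frac13\sigma_{F_2}$, leaving them undefined with the remaining probability. On average, $\gtrsim B^4$ pairs $(\beta,\beta')$ satisfy \eqref{rel}. So Lemma \ref{rigid} applies with probability $\gtrsim1$. Taking expectations, and fixing $q\lesssim1$ by the pigeonhole principle, we get
\[\Ex_{\xi,\gamma_0,h}\,\Ex_{|t|\ll B^2}\ \sigma_{\Delta_{ht\Nm\nu_2}G_2}(\Omega)\gtrsim1,\qquad\Omega=\{\phi:\|qn^3\phi\|\lesssim n^3/Z\}.\]

\emph{Step 4: conclusion.} By the mean square bound for the divisor function, it follows that $\Ex_{\xi,\gamma_0}\sum_{m\in\Z}\sigma_{\Delta_mG_2}(\Omega)\gtrsim Z$. Now put $d=qn^3$ and $G=G_2$. For every $\zeta$ and $r$, Parseval's identity in $m$ gives
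\[\sum_m\Big|\sum_{y\equiv r\,(d)}G(y+m)\overline{G(y)}e(\zeta y)\Big|^2\le3Z\sup|\widehat G_{d,r}|^2\le\frac{9Z^2}d\sup|\widehat G_{d,r}|.\]
Sum over $r$, use \eqref{parseval}, and integrate over $|\zeta|\lesssim1/Z$. This yields $\sum_m\sigma_{\Delta_mG}(\Omega)\lesssim ZU_d(G)$. Hence $\Ex_{\xi,\gamma_0}U_{qn^3}(G_2)\gtrsim1$.

As $\gamma_0$ varies, $r_2$ is uniform on a subgroup of $\Z/n\Z$ of index $\lesssim1$. So $\Ex_\xi U_{qn^4}(g)\gtrsim1$, where now $X$ plays the role of $Z$. The equation $\Nm\xi=\Nm\xi'\neq0$ has $\lesssim\Xi^2$ solutions. By Cauchy--Schwarz, $\gcd(\Nm\xi,\Nm\xi')>T_0$ thus has probability $\lesssim T_0^{-1/2}$. Lemma \ref{concat} applies to the modulus $qn^4=q(\Nm\xi)^8$, and gives $\sup|\widehat g|\gtrsim X$.\qed

\section{Points on the twists by non-admissible primes}
In this section we prove Theorem \ref{main3}. Implied constants may depend on $E$. Put
\[\cL=(\log Y)^{1/12},\qquad J=\lceil5\cL\rceil,\qquad k=20J^3,\qquad R=e^{\cL^5},\qquad X_0=Y^{2k}.\]
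Thus $R=Y^{o(1)}$, and every quantity $e^{O(\cL^4)}$ is $R^{o(1)}$.

\subsection{Removing the biased characters}
Let $K=\Q[\theta]$ be the quadratic algebra defined by $\theta^2-a\theta+b=0$, so that $\Nm(x+z\theta)=x^2+axz+bz^2$. We may replace $E$ by $E'$, and $\cS$ by a subset of proportion $\gg1$. By Lemma \ref{adm}, we may thus assume that the primes of $\cS$ split in $K$ and are congruent modulo $8N$. If $K$ is a field, we may also assume that they lie below prime ideals $\mathfrak q$ in a single narrow class.

For $q<q'$ in $\cS$, choose a totally positive generator $\pi$ of $\mathfrak q\bar{\mathfrak q}'$ with both conjugates of size $\asymp Y$. If $K=\Q\times\Q$, take $\pi=(q,q')$. Let $\cA$ be the set of these elements. The norm $\Nm\pi=qq'$ determines $\pi\in\cA$, and $|\cA|\ge Y^2e^{-3\cL}$.

Let $\cR$ be the set of elements of $\cO$ whose norm has no prime factor $\le R^3$. Put $V_p=|(\cO/p)^\times|/p^2$ and $V=\prod_{p\le R^3}V_p\gg(\log R)^{-2}$. Suppose $m\le R^6$ has no prime factor above $R^3$. The fundamental lemma of the sieve \cite[Lemma 6.3]{IK}, with level $Y^{1/10}$, shows that a coordinate square of side $T\ge Y^{1/2}$ contains
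\begin{equation}\label{sieve}
(1+O(R^{-100}))\,VT^2/|(\cO/m)^\times|
\end{equation}
elements of $\cR$ in each unit class modulo $m$.

We consider characters $\psi$ of the groups $(\cO/m)^\times$ with $m\le Y$, identifying each with the characters it induces. Put $\mu(\psi)=\Ex_{\pi\in\cA}\psi(\pi)$. For a Dirichlet character $\chi$, put $\mu(\chi)=\mu(\chi\circ\Nm)$; the map $\chi\mapsto\chi\circ\Nm$ has bounded fibres. We have
\begin{equation}\label{bessel}
\sum_\psi|\mu(\psi)|^2\ll Y^2/|\cA|\le e^{3\cL},
\end{equation}
where $\psi$ runs either over the characters to one modulus $m\le Y$, or over all characters of modulus at most $R^3$. The first case is Parseval's identity. The second is Bombieri's form of Bessel's inequality. Indeed $\cA\subset\cR$, and these at most $R^9$ characters are orthogonal on $\cR$ up to $O(R^{-100})$, by \eqref{sieve}.

Fix a large constant $p_0>2|bb'|$. Fix a prime $\ell_0>p_0$ modulo which $T^4-aT^2+b$ splits into distinct linear factors. Then $\theta$ is the square of a unit in $\cO_{\ell_0}$, where $\cO_p=\cO\otimes\Z_p$. The next lemma is a crude form of Chang's lemma \cite{Ch}.

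\begin{lem}\label{chang}
There is a square-free $q_0\le e^{O(\cL^2)}$, divisible by $\ell_0$ and by all primes $\le p_0$, with the following property. Let $r\le e^{30\cL}$ be square-free and prime to $q_0$, and let $\psi$ be defined modulo $8q_0r$ but not modulo $8q_0$. Then $|\mu(\psi)|^{k-2}\le e^{-10\cL}$.
\end{lem}
\begin{proof}
Start with $q_0=\ell_0\prod_{p\le p_0}p$. If some such $\psi$ has $|\mu(\psi)|>1-1/(8J^2)$, replace $q_0$ by $q_0r$, and repeat. Suppose this happens $J$ times. Each chosen character is within $1/(2J)$, in $L^2(\cA)$, of a constant of modulus $1$. So each of the $2^J$ subproducts has $|\mu|\ge1/2$. The subproducts are distinct, because each chosen character ramifies at a new prime. They have a common modulus $e^{O(\cL^2)}\le Y$. As $5\log2>3$, this contradicts \eqref{bessel}. So the process stops sooner, and we conclude from $(k-2)/(8J^2)\ge10\cL$.
\end{proof}

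\subsection{The counting sum}
Put $w_2=2q_0/\ell_0$. Let $w_1=R^{o(1)}$ be a power of $\ell_0$ exceeding a sufficiently large constant times $2^kw_2$. Define coordinates $x(\gamma),z(\gamma)$ on $K$ by
\[\gamma=w_1^2x+w_2^2z\theta.\]
By the choice of $w_1$, the element $\gamma$ is totally positive whenever $x,z\in[X_0/2,2\cdot4^kX_0]$.

Let $f$ be the probability mass function of the norm of a product of $k$ independent uniform elements of $\cA$. It is supported in $[X_0,4^kX_0]$, and $f\le(2k)!/|\cA|^k\le R^{o(1)}/X_0$. Let $\rho$ be a product of $2k-2$ independent uniform elements of $\cA$. For functions $f_1,f_2$ on $\Z$, extended by zero to $\Q$, put
\[\Sigma(f_1,f_2)=\Ex_\rho\sum_{\xi\in\cR}\Nm\rho\,|\Nm\xi|\,f_1(x(\rho\xi^2))\,f_2(z(\rho\xi^2)).\]
We shall show that $\Sigma(f,f)\gg(\log R)^{-2}$.

We approximate $f$ by Ramanujan sums $c_q$, following Heath-Brown \cite{HB}. Fix a smooth $\varphi$ supported in $[-1,1]$ with integral $1$. Put $H=X_0/R^2$, $\varphi_H(y)=H^{-1}\varphi(y/H)$ and
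\[f^\sharp(y)=\sum_nf(n)\varphi_H(y-n)\sum_{\lcm(q,q_0)\le R}c_q(y-n).\]
For $p\nmid n$, orthogonality of characters gives
\[c_{p^j}(y-n)=\frac p{p-1}\sum_{\chi\text{ primitive mod }p^j}\chi(n)\bar\chi(y)+1_{j=1}\lambda_p(y),\qquad\lambda_p(y)=\frac p{p-1}1_{p\nmid y}-1.\]
Multiplying out, and summing over the choices of $\lambda_p$ or $1$ at the primes $p\mid q_0$, we obtain
\begin{equation}\label{model}
f^\sharp(y)=\sum_{\chi,m}f_\chi(y)\prod_pu_p(y),\qquad f_\chi(y)=\sum_nf(n)\chi(n)\varphi_H(y-n).
\end{equation}
Here $\chi$ is primitive of conductor $r_\chi$, the integer $m$ is square-free and prime to $q_0r_\chi$, and $m\lcm(q_0,r_\chi)\le R$. The function $u_p$ on $\Q_p$ vanishes outside $\Z_p$. On $\Z_p$ it equals $\frac p{p-1}\bar\chi_p1_{\Z_p^\times}$ if $p\mid q_0r_\chi$, it equals $\lambda_p$ if $p\mid m$, and it equals $1$ otherwise. Note that $\int_\R f_\chi=\mu(\chi)^k$.

\begin{lem}\label{approx}
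We have $\sup|\widehat f-\widehat{f^\sharp}|\le R^{-1/2+o(1)}$, and $|f^\sharp(y)|\le R^{o(1)}\tau(y)/X_0$, where $\tau$ is the divisor function.
\end{lem}
\begin{proof}
The transform $\widehat{f^\sharp}(\phi)$ is $\widehat f(\phi)$ times $\sum\widehat{\varphi_H}(\phi-j/q)$, summed over reduced fractions with $\lcm(q,q_0)\le R$. This multiplier is $O(1)$. Given $\phi$, choose a reduced $j/q$ with $q\le X_0/R$ and $|\phi-j/q|\le R/(qX_0)$. If $q\le R/q_0$, the multiplier is $1+O(1/R)$. Otherwise we use the fact that $f$ is the Dirichlet square of a function of size at most $R^{o(1)}X_0^{-1/2}$ supported in $[1,2^kX_0^{1/2}]$. Vinogradov's bilinear bound \cite[\S13.4]{IK} gives
\[|\widehat f(\phi)|\le R^{o(1)}(q^{-1}+X_0^{-1/2}+q/X_0)^{1/2}\le R^{-1/2+o(1)}.\]

For $y$ in the support of $f^\sharp$, Mellin inversion of $n\mapsto\varphi_H(y-n)$ gives
\[f_\chi(y)\ll\frac1y\int_\R\big|\Ex_{\pi\in\cA}\chi(\Nm\pi)(\Nm\pi)^{it}\big|^2\frac{dt}{(1+|t|H/y)^2}.\]
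By the hybrid large sieve \cite[Theorem 7.17]{IK}, the sum over $\chi$ of the integral of the squared term over $|t|\le T$ is $\ll(Y^2+R^2T)/|\cA|$. Since $y/H\le R^3$, we get $\sum_\chi|f_\chi(y)|\ll e^{3\cL}/X_0$. Finally $\sum_m\prod_p|u_p(y)|\ll\tau(y)\log R$.
\end{proof}

\begin{prop}\label{minor}
There is $c>0$ such that $\Sigma(f,f)=\Sigma(f^\sharp,f^\sharp)+O(R^{-c})$.
\end{prop}
\begin{proof}
The difference is $\Sigma(f-f^\sharp,f)+\Sigma(f^\sharp,f-f^\sharp)$. Write $\rho=\alpha\beta$, where $\beta$ is the product of six of the factors. We have $[\bar\theta\gamma]=w_1^2[\bar\theta]x$ and $[\gamma]=w_2^2[\theta]z$. Thus $\Sigma(f_1,f_2)$ is $R^{o(1)}$ times an average of the shape in Proposition \ref{bilinear}. Here $\nu_1=\bar\theta$, $\nu_2=1$,
\[A=R^{o(1)}Y^{2k-8},\qquad B\asymp Y^6,\qquad\Xi=R^{o(1)}Y,\]
and the two functions are dilates of $X_0f_1$ and $X_0f_2$ by integers of size $R^{o(1)}$.

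These functions are bounded by $R^{o(1)}\tau$. Fix $\epsilon>0$, and set them to zero where $\tau>R^\epsilon$. Every fixed moment of $\tau$ on the non-zero values of $[\nu_i\alpha\beta\xi^2]$ is $(\log X_0)^{O(1)}$. To see this, average over $\alpha$ first, and note that the content of $\nu_i\beta\xi^2$ divides its norm. So the truncation changes $\Sigma$ and the transforms $\widehat{f_i}$ by $O_\epsilon(1/R)$.

After division by $R^{2\epsilon}$, the functions are bounded by $1$. Proposition \ref{bilinear} with $\eta=R^{-1/(3C)}$, together with Lemma \ref{approx}, bounds both terms by $R^{4\epsilon+o(1)}\eta$. Take $\epsilon=1/(24C)$.
\end{proof}

\subsection{Positivity of the main term}
\begin{prop}\label{major}
We have $\Sigma(f^\sharp,f^\sharp)\gg(\log R)^{-2}$.
\end{prop}
\begin{proof}
Insert \eqref{model} twice, with data $(\chi_1,m_1)$ and $(\chi_2,m_2)$. There are at most $R^4$ terms. In each, the summand is a smooth function of $\xi$ times a function of period at most $R^3$. On a square of side $Y^{1/2}$, the smooth function varies by at most $R^{O(1)}Y^{-1/2}$ times its trivial bound. So \eqref{sieve} replaces each sum over $\xi$ by $V$ times a product of local integrals, with total error $O(1/R)$.

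Let $\iota=w_1^2w_2^2|[\theta]|$ be the index in $\cO$ of the lattice $x,z\in\Z$. Its prime factors divide $q_0$. The map $\xi\mapsto\rho\xi^2$ has Jacobian $4\Nm\rho|\Nm\xi|$, and covers the totally positive elements four times, or twice if $K$ is imaginary. So the real integral is $c_K\iota\,\mu(\chi_1)^k\mu(\chi_2)^k$ with $c_K\in\{1,\frac12\}$.

At a prime $p\le R^3$, with the Haar probability measure on $\cO_p^\times$, the local integral is
\[\int u_{1,p}(x(\rho\xi^2))\,u_{2,p}(z(\rho\xi^2))\,d\xi=\sum_{\psi_p^2=1}\psi_p(\rho)I_p,\qquad I_p=\int u_{1,p}(x(\gamma))\,u_{2,p}(z(\gamma))\,\psi_p(\gamma)\,d\gamma.\]
If $\psi_p\neq1$ and $u_{1,p}=u_{2,p}=1$, then $I_p=0$. So only characters $\psi=\prod\psi_p$ of modulus at most $R^3$ occur. Averaging $\psi(\rho)$ over $\rho$ gives $\mu(\psi)^{2k-2}$. We now evaluate $I_p$.

(i) Let $p\mid q_0$. Then $x$ and $z$ are units on the support. If $p\mid w_2$, then $\gamma/x$ is a square in $\cO_p^\times$. So $I_p=0$ unless $\chi_{2,p}=1$ and $\chi_{1,p}=\psi_p|_{\Z_p^\times}$, in which case $I_p=|\iota|_p/V_p$. If $p=\ell_0$, then $\gamma/z$ is a square, and the same holds with $\chi_1$ and $\chi_2$ interchanged. In particular, all surviving characters are real at the primes dividing $q_0$.

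(ii) Let $p\nmid q_0$, with $\chi_1,\chi_2,\psi$ all trivial at $p$. Then $I_p=1$ if $p\nmid m_1m_2$. Otherwise $I_p=O(p^{-2})$, because $p\mid x$ and $p\mid z$ are disjoint events of probability $1/(p\pm1)$.

(iii) Let $p\nmid q_0$, with some character non-trivial at $p$. If $p^2$ divides the conductor of $\chi_1$ or $\chi_2$, then multiplying $x$ or $z$ by elements of $1+p\Z_p$ shows that $I_p=0$. Otherwise we claim that $I_p\ll p^{-1/2}$. The terms with $p\mid xz$ contribute $O(1/p)$. Putting $x=tz$, the others contribute $O(p^{-2})$ times
\[\sum_{z\in\F_p^\times}(\bar\chi_{1,p}\bar\chi_{2,p}\psi_p)(z)\cdot\sum_{t}\bar\chi_{1,p}(t)\,\psi_p(w_1^2t+w_2^2\theta),\]
where $t$ runs over the elements of $\F_p^\times$ for which $w_1^2t+w_2^2\theta$ is a unit. If $\chi_{1,p}=\psi_p=1$, the first sum vanishes. Otherwise the second is $O(\sqrt p)$ by Weil's bound, as $p\nmid bb'$.

Collecting these factors, we get
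\[\Sigma(f^\sharp,f^\sharp)=c_K\prod_{p\le R^3,\ p\nmid q_0}V_p\sum_{\chi_1,\chi_2,\psi}\mu(\chi_1)^k\mu(\chi_2)^k\mu(\psi)^{2k-2}\,I(\chi_1,\chi_2,\psi)+O(1/R).\]
The sum is over the triples surviving (i) and (iii), and $I=\sum_{m_1,m_2}\prod_{p\nmid q_0}I_p$. Let $r$ be the product of the primes $p\nmid q_0$ at which some character of the triple is non-trivial. Since $p_0$ is large, (ii) and (iii) give $|I|\le2r^{-1/3}$, and $I\ge1/2$ if $r=1$.

If $r=1$, the three characters are real and the exponents are even, so the term is non-negative. The trivial triple contributes at least $1/2$. If $r>e^{30\cL}$, then $|I|\le2e^{-10\cL}$. If $1<r\le e^{30\cL}$, then Lemma \ref{chang} applies to one of $\chi_1\circ\Nm$, $\chi_2\circ\Nm$ and $\psi$. So every term with $r>1$ is at most $2e^{-10\cL}|\mu(\chi_1)\mu(\chi_2)\mu(\psi)|^2$ in absolute value. By \eqref{bessel}, these terms sum to $O(e^{-\cL})$. The proposition follows, since $V\gg(\log R)^{-2}$.
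\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Propositions \ref{minor} and \ref{major}, $\Sigma(f,f)\gg(\log R)^{-2}$. Each value of $\rho$ has probability at most $R^{o(1)}/\Nm\rho$, and only $\xi$ of size at most $R^{o(1)}Y$ occur. So one pair $(x,z)$ contributes at most $R^{o(1)}Y^4X_0^{-2}$. At most $4^kX_0$ pairs have a given ratio. Hence the contributing pairs give at least $X_0^{1/2}$ distinct numbers $u=w_1^2x/(w_2^2z)$, each of height at most $X_0^2$. For each of them, modulo squares,
\[u(u^2+au+b)\equiv xz\,\Nm(\rho\xi^2)\equiv xz\,\Nm\rho.\]
The square-free part $M$ of this number is a product of an even number of primes of $\cS$, and so it is a square modulo $8N$. The number $u$ is the abscissa of a rational point on the model $My^2=u(u^2+au+b)$ of $E^{(M)}$.

By the Mordell--Weil theorem and the theory of heights, $M=1$ for at most $(\log X_0)^{O(1)}$ of these $u$. Torsion points of $E(\overline\Q)$ have bounded height, so the point is torsion for only $O(1)$ of them. Any remaining $u$ proves the theorem.
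\end{proof}

\section{Applications}

\subsection{The curves of Shu and Zhai}
For a multiquadratic field $F$, the space $E(F)\otimes\Q$ is the direct sum of the spaces $E^{(d)}(\Q)\otimes\Q$ with $\sqrt d\in F$. Theorems \ref{main3} and \ref{main4}, with \eqref{birch}, therefore give the following.

\begin{coro}
Let $E$ satisfy the hypotheses of Shu and Zhai. Let $\cS$ be a set of primes not dividing $2N$, and put $F=\Q(\sqrt{q^*}:q\in\cS)$. If all primes of $\cS$ are admissible, then $E(F)$ has rank $0$. If the non-admissible primes of $\cS$ have divergent reciprocal sum, then $E(F)$ has infinite rank. Any multiquadratic field over which $E$ has finite rank contains $O(X/(\log X)^{3/4})$ quadratic fields of absolute discriminant at most $X$.
\end{coro}

This applies, for example, to the Neumann--Setzer curves of prime conductor $u^2+64$ with $u\equiv5\bmod8$, and to the other curves listed in \cite[\S5]{SZ}.

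\subsection{An example with $\delta=1/2$}
Let $E:y^2=x(x^2-4x+2)$, which has good reduction outside $2$. Here $b=2$ and $b'=8$, so the admissible primes are those $\equiv\pm3\bmod8$. Both Selmer groups lie in $\langle-1,2\rangle$ and contain $2$. The real place shows that $-1\notin S(1)$. Also $-1\notin S'(1)$. Indeed, for coprime $u,v\in\Z_2$, the number $-u^4+8u^2v^2-8v^4$ is either $\equiv7\bmod8$ or of valuation $3$.

Thus $E$ is minimal. So \eqref{birch} holds for every prime $p\equiv7\bmod8$ and every square-free product $M\equiv1\bmod8$ of primes $\equiv\pm3\bmod8$. There are $\asymp X/\sqrt{\log X}$ such $M\le X$. By Theorem \ref{main4}, no multiplicative family of rank $0$ twists of $E$ has a larger order of growth.

\subsection{Congruent numbers}
The curve $y^2=x^3-x$ has no admissible primes, so Theorem \ref{main3} gives the following.

\begin{coro}
Every set of primes with divergent reciprocal sum has infinitely many finite subsets whose product is a congruent number $\equiv1\bmod8$.
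\end{coro}

\begin{thebibliography}{CLTZ}
\bibitem[AW]{AW} N. Achenjang, K. Woo, \emph{Prime values of linear forms and a quadratic form: one proof and two arithmetic applications}, arXiv:2611.16062.
\bibitem[BT]{BT} A. Burungale, Y. Tian, \emph{A rank-zero $2$-converse to the Gross--Zagier and Kolyvagin theorem}, arXiv:2611.11566.
\bibitem[Ca]{Ca} J. W. S. Cassels, \emph{Arithmetic on curves of genus 1. VIII}, J. Reine Angew. Math. 217 (1965).
\bibitem[Ch]{Ch} M.-C. Chang, \emph{A polynomial bound in Freiman's theorem}, Duke Math. J. 113 (2002).
\bibitem[CLTZ]{CLTZ} J. Coates, Y. Li, Y. Tian, S. Zhai, \emph{Quadratic twists of elliptic curves}, Proc. London Math. Soc. 110 (2015).
\bibitem[GS]{GS} B. Green, M. Sawhney, \emph{Primes of the form $p^2+nq^2$}, arXiv:2410.04189.
\bibitem[GT]{GT} B. Green, T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. 175 (2012).
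\bibitem[HB]{HB} D. R. Heath-Brown, \emph{The ternary Goldbach problem}, Rev. Mat. Iberoamericana 1 (1985).
\bibitem[IL]{IL} B.-H. Im, M. Larsen, \emph{Some applications of the Hales--Jewett theorem to field arithmetic}, arXiv:1202.1185.
\bibitem[IK]{IK} H. Iwaniec, E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem[Kl]{Kl} Z. Klagsbrun, \emph{Selmer ranks of quadratic twists of elliptic curves with partial rational two-torsion}, Trans. Amer. Math. Soc. 369 (2017); arXiv:1201.5408.
\bibitem[KP]{KP} P. Koymans, C. Pagano, \emph{Hilbert's tenth problem via additive combinatorics}, arXiv:2412.01768.
\bibitem[MR]{MR} B. Mazur, K. Rubin, \emph{Ranks of twists of elliptic curves and Hilbert's tenth problem}, Invent. Math. 181 (2010).
\bibitem[OA]{OA} OpenAI, \emph{Goldfeld's analytic density conjecture and the $2$-converse for elliptic curves}, preprint, September 2026, github.com/openai/math.
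\bibitem[PP]{PP} S. Peluse, S. Prendiville, \emph{Quantitative bounds in the nonlinear Roth theorem}, Invent. Math. 238 (2024).
\bibitem[Se]{Se} J.-P. Serre, \emph{Divisibilit\'e de certaines fonctions arithm\'etiques}, Enseign. Math. 22 (1976).
\bibitem[SZ]{SZ} J. Shu, S. Zhai, \emph{Generalized Birch lemma and the $2$-part of the Birch and Swinnerton-Dyer conjecture for certain elliptic curves}, arXiv:2102.11808.
\bibitem[Te]{Te} G. Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number Theory}, 3rd ed., Amer. Math. Soc., 2015.
\end{thebibliography}
\end{document}
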